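\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}

\title[Particle approximation of the BGK equation: a short proof]{A short proof of the particle approximation of the BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82C40. Secondary: 60K35, 82C22.}
\keywords{BGK equation, propagation of chaos, maximal coupling.}

\begin{document}

\begin{abstract}
We study $N$ particles on a torus which fly freely and, at random times, are resampled from the Maxwellian determined by their neighbors at distance of order $\eps$. Butt\`a and Pulvirenti proved that this system converges to the BGK equation when $\eps$ vanishes logarithmically in $N$. We give a short proof of their theorem, based on a maximal coupling of the jumps and on one elementary inequality for Maxwellians. No control of the local vacuum is needed, and the constant in Gr\"onwall's inequality does not depend on $\eps$. As a result, convergence holds whenever $\eps\to0$ and $N\eps^d\to\infty$, and the logarithmic rate becomes algebraic.
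\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The kinetic model of Bhatnagar, Gross, and Krook \cite{BGK}, with unit collision frequency, is the equation
\begin{equation}
\label{BGK}
\partial_t f+v\cdot\nabla_x f=\varrho_fM_f-f
\end{equation}
for a probability density $f=f(x,v,t)$. Here $\varrho_f$ is the spatial density, and $M_f$ is the normalized Maxwellian with the same local mean velocity and temperature as $f$. Well-posedness and pointwise bounds on these fields are due to Perthame and Pulvirenti \cite{PP}.

A particle approximation of Eq.~\eqref{BGK} was found by Butt\`a, Hauray, and Pulvirenti \cite{BHP}. In their system a jumping particle takes its new velocity from an empirical Maxwellian, in which the particles are weighted by a strictly positive smearing function $\varphi$. Butt\`a and Pulvirenti \cite{BP} then treated the physically relevant case in which $\varphi$ is supported in a ball of radius of order $\eps$. Their theorem is the subject of this paper. Other particle models leading to equations of BGK type are studied in \cite{D,MW} and, at a formal level, in \cite{BPS}.

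In \cite{BHP,BP} the system is coupled with independent particles, and the mean square distance between partners is estimated. This requires comparing empirical fields at different points. One must then differentiate $\varphi$ and divide by the empirical density, which can be of order $1/N$. In \cite{BP} this is handled through a partition of the torus and a decomposition of the phase space into good and bad sets, and a second coupling removes the smearing. The resulting bound contains a factor $\exp(C\eps^{-a})$, which forces $\eps$ to vanish logarithmically.

We ask instead whether two partners \emph{coincide}, and we charge each pair that does not with the weight $1+|v|^2$ of both particles. This cost is unchanged by free motion. After a maximally coupled jump, its mean is the weighted total variation distance between the two jump laws, so Maxwellians are compared only at the same point. The average over the jumping particle multiplies their difference by the empirical density. This product is bounded by the difference of mass, momentum, and energy, even if the empirical Maxwellian is degenerate (Lemma \ref{lem:max}). These moments are linear in the empirical measure, so a variance bound closes the estimate. Moreover, we can drive the independent particles by $M_f$ itself, so the main theorem needs no regularized nonlinear equation.

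Most of the tools are borrowed. The comparison with independent particles is the classical method of \cite{S}, applied to this model in \cite{BHP,BP}. The weighted discrete cost is that of Hairer and Mattingly \cite{HM}, and the fact that weighted total variation controls Wasserstein distances is standard \cite[Theorem 6.15]{V}. Couplings which keep mean-field jump processes equal as long as possible are used by Monmarch\'e \cite{M}, for jump mechanisms that are uniformly Lipschitz in total variation. Lemma \ref{lem:max} is a one-sided form of the weighted $L^1$ estimate behind the uniqueness theorem of \cite{PP}; the same norm is used in \cite{BHP} to remove the smearing from the equation. The cancellation of the empirical density in the average over the jumping particle also appears in \cite[Lemma 4.3]{BP}. What we add is the observation that the weighted $L^1$ argument can be run on the particle system itself.

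Section \ref{sec:2} describes the model and states the results. The coupling is built in Section \ref{sec:3}, two lemmas are proved in Section \ref{sec:4}, and the basic estimate in Section \ref{sec:5}. In Section \ref{sec:6} we let the range of the interaction go to zero.

\section{Notation and results}
\label{sec:2}

Let $d=2,3$. We use the following notation.
\begin{itemize}
\item $\bb T^d=\bb R^d/\bb Z^d$ is the unit torus, and $z=(x,v)$, $\sigma=(y,w)$ are points of the phase space $\bb T^d\times\bb R^d$. Densities are identified with measures.
\item $\varphi\ge0$ is a smooth, even probability density on $\bb T^d$, $\varphi_0=\max\varphi$, and $\varphi\,*$ denotes convolution in the position variable.
\item $M_{u,T}(v)=(2\pi T)^{-d/2}\exp(-|v-u|^2/2T)$ for $T>0$, and $M_{u,0}=\delta_u$.
\item $\omega(v)=1+|v|^2$ and $\psi(v)=(1,v,|v|^2)\in\bb R^{d+2}$, so that $|\psi|\le\omega$.
\item For a signed measure $\mu$, the integral $\int\!\rmd|\mu|\,\omega$ is written $\|\mu\|$ if $\mu$ lives on the phase space, and $\|\mu\|_v$ if it lives on $\bb R^d$.
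\item $S(t)f(x,v)=f(x-vt,v)$ is the free stream operator.
\end{itemize}
In the norm $\|\cdot\|$, the operator $S(t)$ is an isometry and $\varphi\,*$ is a contraction.

To a nonnegative measure $\mu$ on $\bb R^d$ with $\|\mu\|_v<\infty$ we associate moments, hydrodynamical fields, and a Maxwellian by
\begin{equation}
\label{fields}
m_\mu=\int\!\rmd\mu\,\psi=\varrho_\mu\,\big(1,\,u_\mu,\,|u_\mu|^2+dT_\mu\big)\,,\qquad M_\mu=M_{u_\mu,T_\mu}\,,
\end{equation}
with $u_\mu=0$ and $T_\mu=0$ if $\mu=0$. Observe that
\begin{equation}
\label{mom}
|\varrho_\mu-\varrho_\nu|\le|m_\mu-m_\nu|\le\|\mu-\nu\|_v\,.
\end{equation}
For a function $b(x,v,t)\ge0$, these definitions are applied at each fixed $(x,t)$.

Throughout, we fix an arbitrary time $\tau>0$ and a probability density $f_0$ such that
\begin{equation}
\label{f0}
a(v)\le f_0(x,v)\le C_1\rme^{-\alpha|v|^2}\,,
\end{equation}
where $C_1,\alpha>0$ and $a\ge0$ is continuous and not identically zero. We say that $b$ has \emph{fields bounded by $K$} if
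\begin{equation}
\label{K}
|u_b(x,t)|\le K\,,\quad K^{-1}\le T_b(x,t)\le K\qquad\forall\,(x,t)\in\bb T^d\times[0,\tau]\,.
\end{equation}

\subsection{The BGK equation}
\label{sec:2.1}

We understand Eq.~\eqref{BGK} in the mild form
\begin{equation}
\label{mild}
f(t)=\rme^{-t}S(t)f_0+\int_0^t\!\rmd s\,\rme^{-(t-s)}S(t-s)(\varrho_fM_f)(s)\,.
\end{equation}
Set $\mc N_q(f)=\sup_{x,v}(1+|v|^q)|f(x,v)|$. The only result on the BGK equation needed for the main theorem is the following consequence of \cite[Theorem 3.1]{PP}; see also \cite[Proposition 2.1]{BHP}.

\begin{proposition}
\label{prop:f}
Under Eq.~\eqref{f0}, there is a unique solution $f\ge0$ to Eq.~\eqref{mild} such that $\sup_{t\le\tau}\mc N_q(f(t))<\infty$ for every $q$. Each $f(t)$ is a probability density, and $f$ has fields bounded by a constant $K=K(\tau,f_0)$.
\end{proposition}

\subsection{The stochastic particle system}
\label{sec:2.2}

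Given a configuration $Z_N=(z_1,\dots,z_N)$ and a point $x\in\bb T^d$, we denote by $m_N(x)$, $\varrho_N(x)$, $T_N(x)$, and $M_N(x)$ the quantities associated by Eq.~\eqref{fields} to the measure $\frac1N\sum_i\varphi(x-x_i)\delta_{v_i}$. In particular,
\begin{equation}
\label{emp}
\varrho_N(x)=\frac1N\sum_{i=1}^N\varphi(x-x_i)\,,\qquad m_N(x)=\frac1N\sum_{i=1}^N\varphi(x-x_i)\psi(v_i)\,.
\end{equation}
The process $Z_N(t)$ of \cite{BP} has initial law $f_0^{\otimes N}$. The particles carry independent Poisson clocks of rate one and move freely between the rings. When the $i$-th clock rings, $z_i$ is replaced by a point with law
\begin{equation}
\label{P}
P_i(\rmd x\,\rmd v)=\varphi(x-x_i)\,\rmd x\;M_N(x)(\rmd v)\,,
\end{equation}
computed from the configuration just before the jump. We write $f_j^N(t)$ for the law of $(z_1(t),\dots,z_j(t))$.

\subsection{The regularized BGK equation}
\label{sec:2.3}

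When $\varphi$ is kept fixed, the limit is described by
\begin{equation}
\label{reg}
\partial_tg+v\cdot\nabla_xg=\varrho_{\varphi*g}M_{\varphi*g}-g\,,\qquad g(0)=f_0\,,
\end{equation}
again in mild form. The next statement is contained in \cite[Proposition 2.2]{BHP}.\footnote{The strict positivity of $\varphi$, assumed in \cite{BHP}, is irrelevant here, as already noted in \cite{BP}. Indeed, $\mc N_q(\varrho_bM_b)\le C_q\mc N_q(b)$ for $b\ge0$ and $q>d+2$ by \cite{PP}, and $\mc N_q(\varphi*g)\le\mc N_q(g)$. Gr\"onwall's inequality then gives $\varphi*g\le C(1+|v|^q)^{-1}$, while the mild formulation gives $\varphi*g\ge\rme^{-\tau}a$. These two bounds imply Eq.~\eqref{K}.} We use it only in the two theorems that mention $g$.

\begin{proposition}
\label{prop:g}
Under Eq.~\eqref{f0}, the probability density $g$ solving Eq.~\eqref{reg} satisfies $\sup_{t\le\tau}\mc N_q(g(t))<\infty$ for every $q$, and $\varphi*g$ has fields bounded by a constant $K=K(\tau,f_0)$ independent of $\varphi$.
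\end{proposition}

\subsection{Kinetic limit}
\label{sec:2.4}

Let $\mc W_2$ be the 2-Wasserstein distance: $\mc W_2(\mu,\nu)^2$ is the infimum of the mean square distance over all couplings of $\mu$ and $\nu$. The first result concerns a fixed smearing function.

\begin{theorem}
\label{teo:fixed}
Assume Eq.~\eqref{f0}. There is $C=C(\tau,f_0)$ such that, for all $\varphi$ and all $1\le j\le N$,
\begin{equation}
\label{eq:fixed}
\mc W_2\big(f_j^N(t),g(t)^{\otimes j}\big)^2\le Cj\sqrt{\frac{\varphi_0}N}\qquad\forall\,t\in[0,\tau]\,.
\end{equation}
\end{theorem}

Next, fix a smooth, even probability density $\bar\varphi$ on $\bb R^d$ vanishing for $|x|\ge\frac12$, and take
\begin{equation}
\label{scale}
\varphi(x)=\eps^{-d}\bar\varphi(x/\eps)\,,\qquad x\in[-\tfrac12,\tfrac12)^d\,,\quad 0<\eps\le1\,.
\end{equation}
Explicit rates in $\eps$ will be obtained under the assumption, made in \cite{BP}, that
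\begin{equation}
\label{grad}
\mc N_q(|\nabla_xf_0|)<\infty\quad\text{for some }q>d+2\,.
\end{equation}

\begin{theorem}
\label{teo:cutoff}
Assume Eqs.~\eqref{f0}, \eqref{scale}, and \eqref{grad}. There is $C=C(\tau,f_0)$ such that $\mc W_2(f(t),g(t))^2\le C\eps$ for all $t\in[0,\tau]$.
\end{theorem}

The main theorem is the following.

\begin{theorem}
\label{teo:main}
Assume Eqs.~\eqref{f0} and \eqref{scale}. If $\eps=\eps_N\to0$ and $N\eps_N^d\to\infty$ then, for every $j\ge1$,
\begin{equation}
\label{conv}
\lim_{N\to\infty}\,\sup_{t\le\tau}\,\mc W_2\big(f_j^N(t),f(t)^{\otimes j}\big)=0\,.
\end{equation}
If Eq.~\eqref{grad} also holds, there is $C=C(\tau,f_0,\bar\varphi)$ such that, for all $\eps\in(0,1]$ and all $1\le j\le N$,
\begin{equation}
\label{rate}
\mc W_2\big(f_j^N(t),f(t)^{\otimes j}\big)^2\le Cj\bigg(\eps+\frac1{\sqrt{N\eps^d}}\bigg)\qquad\forall\,t\in[0,\tau]\,.
\end{equation}
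\end{theorem}

These three statements contain Theorems 2.3, 2.5, and 2.6 of \cite{BP}, respectively. In place of Eq.~\eqref{eq:fixed}, that paper has the bound $jLN^{-1/4}\exp(L\Gamma_\varphi)$ for $N$ large, with $L=L(\tau,f_0)$ and $\Gamma_\varphi\ge\varphi_0$. It follows from ours because $\sqrt{\varphi_0}\le\rme^{\varphi_0}$. The choice $\eps=(\log N)^{-\gamma}$ in Eq.~\eqref{rate} gives the rate $Cj(\log N)^{-\gamma}$ of \cite{BP}, now for every $\gamma>0$. The choice $\eps=N^{-1/(d+2)}$ gives $CjN^{-1/(d+2)}$. The condition $N\eps^d\to\infty$ says only that the typical number of particles within the interaction range diverges.

\section{Reformulation by a maximal coupling}
\label{sec:3}

We treat the two kinetic equations at once. Let
\[
(k,b)=(f,f)\qquad\text{or}\qquad(k,b)=(g,\varphi*g)\,.
\]
In both cases $b$ has fields bounded by $K$, the norm $\|k(t)\|$ is bounded on $[0,\tau]$, and
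\begin{equation}
\label{k}
k(t)=\rme^{-t}S(t)f_0+\int_0^t\!\rmd s\,\rme^{-(t-s)}S(t-s)(\varrho_bM_b)(s)\,.
\end{equation}
From now on $t\in[0,\tau]$, and $C$ stands for constants depending only on $d$, $\tau$, and $f_0$. By Eq.~\eqref{K},
\begin{equation}
\label{Mb}
\|M_b(x,t)\|_v\le\int\!\rmd v\,M_b(x,v,t)\,\omega(v)^2\le C\,.
\end{equation}

\subsection{Coupling with independent particles}
\label{sec:3.1}

On the phase space we use the cost
\[
c(z,\sigma)=\big(\omega(v)+\omega(w)\big)\,\id_{z\ne\sigma}\,.
\]
The maximal coupling of two probability measures $P$ and $Q$ is
\[
\pi_{P,Q}(\rmd z\,\rmd\sigma)=(P\wedge Q)(\rmd z)\,\delta_z(\rmd\sigma)+\theta^{-1}(P-Q)^+(\rmd z)\,(P-Q)^-(\rmd\sigma)\,,
\]
where $\theta$ is the common mass of $(P-Q)^\pm$, and the second term is absent if $\theta=0$. The first term lives on the diagonal and the second one off it, hence
\begin{equation}
\label{maxc}
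\int\!\rmd\pi_{P,Q}\,c=\|P-Q\|\,.
\end{equation}

We give each particle $z_i$ a partner $\sigma_i=(y_i,w_i)$, with $\sigma_i(0)=z_i(0)$. The partner moves freely and shares the clock of $z_i$. When this clock rings, say at time $t$, the pair $(z_i,\sigma_i)$ is replaced by a sample of $\pi_{P_i,Q_i}$, where\footnote{The measure $P_i\wedge Q_i$ has density $\min\{\varphi(x-x_i)M_N(x)(v),\,\varphi(x-y_i)M_b(x,v,t)\}$ where $T_N(x)>0$, and vanishes elsewhere. Thus the coupling depends measurably on the state and on $t$.}
\begin{equation}
\label{Q}
Q_i(\rmd x\,\rmd v)=\varphi(x-y_i)\,M_b(x,v,t)\,\rmd x\,\rmd v\,.
\end{equation}
The law of the $N$ pairs is symmetric under permutations, and $Z_N(t)$ is the process of Section \ref{sec:2.2}. Since $Q_i$ depends only on $y_i$ and $t$, the partners are independent and identically distributed. We call $h(t)$ the law of $\sigma_1(t)$.

A given clock does not ring in $[0,t]$ with probability $\rme^{-t}$. Otherwise its last ring falls in $\rmd s$ with probability $\rme^{-(t-s)}\rmd s$, and conditioning on this does not change the law of the process before time $s$. Therefore
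\begin{equation}
\label{h}
h(t)=\rme^{-t}S(t)f_0+\int_0^t\!\rmd s\,\rme^{-(t-s)}S(t-s)(\varrho_{\varphi*h}M_b)(s)\,.
\end{equation}
In particular $h(t)$ is a probability density and, by Eqs.~\eqref{f0} and \eqref{Mb},
\begin{equation}
\label{w4}
\bb E\,\omega(w_1(t))^2\le C\,.
\end{equation}

\subsection{The distance between the processes}
\label{sec:3.2}

Define
\[
I_N(t)=\bb E\,c\big(z_1(t),\sigma_1(t)\big)\,,\qquad J_N(t)=I_N(t)+\|h(t)-k(t)\|\,.
\]
For fixed $N$, these functions are bounded on $[0,\tau]$. Indeed, where $\varrho_N(x)>0$, the norm $\|M_N(x)\|_v$ is a convex combination of the numbers $\omega(v_i)$. So, given the clocks, each jump at most doubles the expectation of $\sum_i\omega(v_i)$. The number of jumps is Poisson with mean $Nt$, whence $\bb E\,\omega(v_1(t))\le\rme^{Nt}\|f_0\|$.

Since $|x-y|^2+|v-w|^2\le2c(z,\sigma)$, the coupled process gives $\mc W_2(f_j^N,h^{\otimes j})^2\le2jI_N$. In the same way, the coupling $\pi_{h,k}^{\otimes j}$ gives $\mc W_2(h^{\otimes j},k^{\otimes j})^2\le2j\|h-k\|$. By the triangle inequality,
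\begin{equation}
\label{WJ}
\mc W_2\big(f_j^N(t),k(t)^{\otimes j}\big)^2\le4jJ_N(t)\,.
\end{equation}
All three theorems will follow from the estimate
\begin{equation}
\label{key}
J_N(t)\le C\bigg(\sqrt{\frac{\varphi_0}N}+\int_0^t\!\rmd s\,\|\varphi*k(s)-b(s)\|\bigg)\,.
\end{equation}

\section{Preliminary estimates}
\label{sec:4}

In the first lemma only $\nu$ is required to be nondegenerate. The measure $\mu$ may have arbitrarily small mass, zero temperature, or large energy.

\begin{lemma}
\label{lem:max}
For each $K\ge1$ there is $L=L(K,d)$ with the following property. If $\mu,\nu$ are nonnegative measures on $\bb R^d$ of finite norm, with $|u_\nu|\le K$ and $K^{-1}\le T_\nu\le K$, then
\begin{equation}
\label{lip}
\varrho_\mu\|M_\mu-M_\nu\|_v\le L\,|m_\mu-m_\nu|\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $n_\mu=(1,u_\mu,|u_\mu|^2+dT_\mu)$, so that $m_\mu=\varrho_\mu n_\mu$, and set $\delta=|n_\mu-n_\nu|$. We first show that
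\begin{equation}
\label{lip0}
\|M_\mu-M_\nu\|_v\le L'\delta\,,\qquad L'=L'(K,d)\,.
\end{equation}

Suppose $\delta\le1/(8K^2)$. Then $|u_\mu-u_\nu|\le\delta$ and $|T_\mu-T_\nu|\le\delta+\delta(2K+\delta)\le4K\delta$. Hence both $(u_\mu,T_\mu)$ and $(u_\nu,T_\nu)$ lie in the convex compact set $\{|u|\le2K,\ (2K)^{-1}\le T\le2K\}$. On this set $\int\!\rmd v\,\omega\,|\nabla_{u,T}M_{u,T}|$ is bounded, and Eq.~\eqref{lip0} follows by integrating along the segment between the two points.

Suppose $\delta>1/(8K^2)$. Since $\|M_\mu\|_v=1+|u_\mu|^2+dT_\mu\le\|M_\nu\|_v+\delta$,
\[
\|M_\mu-M_\nu\|_v\le2\|M_\nu\|_v+\delta\le\big(16K^2(1+K^2+dK)+1\big)\,\delta\,,
\]
which is again Eq.~\eqref{lip0}.

Finally, the identity
\[
\varrho_\mu(n_\mu-n_\nu)=m_\mu-m_\nu-(\varrho_\mu-\varrho_\nu)\,n_\nu
\]
gives $\varrho_\mu\delta\le(1+|n_\nu|)\,|m_\mu-m_\nu|$, and $|n_\nu|$ is bounded in terms of $K$ and $d$.
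\end{proof}

\begin{lemma}
\label{lem:lln}
Let $\tilde m_N(x)=\frac1N\sum_i\varphi(x-y_i)\psi(w_i)$ be the empirical moments of the partners at time $t$. Then
\begin{equation}
\label{lln}
\bb E\int\!\rmd x\,|\tilde m_N(x)-m_{\varphi*h}(x,t)|\le C\sqrt{\frac{\varphi_0}N}\,.
\end{equation}
\end{lemma}

\begin{proof}
For each $x$, $\tilde m_N(x)$ is an average of $N$ i.i.d.\ vectors with mean $m_{\varphi*h}(x,t)$. By the Cauchy--Schwarz inequality, the square of the left-hand side of Eq.~\eqref{lln} is at most
\[
\int\!\rmd x\,\bb E\,|\tilde m_N-m_{\varphi*h}|^2\le\frac1N\,\bb E\int\!\rmd x\,\varphi(x-y_1)^2\,\omega(w_1)^2\le\frac{\varphi_0}N\,\bb E\,\omega(w_1)^2\,.
\]
We conclude by Eq.~\eqref{w4}.
\end{proof}

\section{Proof of the basic estimate}
\label{sec:5}

\subsection{Upper bound on \texorpdfstring{$I_N(t)$}{I}}
\label{sec:5.1}

The cost of each pair is initially zero. It is constant between the rings of that pair's clock, because the free flow is injective and preserves velocities. Conditioning on the last ring as in Eq.~\eqref{h}, and using Eq.~\eqref{maxc} and the symmetry, we obtain
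\begin{equation}
\label{ID}
I_N(t)=\int_0^t\!\rmd s\,\rme^{-(t-s)}\,\bb E\,D(s)\,,\qquad D=\frac1N\sum_{i=1}^N\|P_i-Q_i\|\,.
\end{equation}
We estimate $D$ at a fixed time, which we omit from the notation. Put $\bar c=\frac1N\sum_ic(z_i,\sigma_i)$, so that $\bb E\,\bar c=I_N$. By Eqs.~\eqref{P} and \eqref{Q},
\[
P_i-Q_i=\varphi(x-x_i)\,(M_N-M_b)+\big[\varphi(x-x_i)-\varphi(x-y_i)\big]M_b\,.
\]
The second term vanishes if $z_i=\sigma_i$, and its norm is always at most $C$ by Eq.~\eqref{Mb}. In the first term, the average of $\varphi(x-x_i)$ over $i$ is $\varrho_N(x)$, which is the factor required in Lemma \ref{lem:max}. Thus
\begin{equation}
\label{D}
D\le\int\!\rmd x\,\varrho_N\|M_N-M_b\|_v+C\bar c\le L\int\!\rmd x\,|m_N-m_b|+C\bar c\,.
\end{equation}
Now write
\[
m_N-m_b=(m_N-\tilde m_N)+(\tilde m_N-m_{\varphi*h})+(m_{\varphi*h}-m_b)\,.
\]
Only the pairs with $z_i\ne\sigma_i$ contribute to the first difference. Since $\int\!\rmd x\,\varphi=1$ and $|\psi|\le\omega$,
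\[
\int\!\rmd x\,|m_N-\tilde m_N|\le\frac1N\sum_{i=1}^N\int\!\rmd x\,\big|\varphi(x-x_i)\psi(v_i)-\varphi(x-y_i)\psi(w_i)\big|\le\bar c\,.
\]
The second difference is estimated in Lemma \ref{lem:lln}. By Eq.~\eqref{mom}, the $L^1$ norm of the third is at most $\|\varphi*h-b\|$. Inserting these bounds in Eqs.~\eqref{D} and \eqref{ID}, we get
\begin{equation}
\label{I<}
I_N(t)\le C\int_0^t\!\rmd s\,\bigg(I_N(s)+\sqrt{\frac{\varphi_0}N}+\|\varphi*h(s)-b(s)\|\bigg)\,.
\end{equation}

\subsection{Proof of Eq.~(\ref{key}) and of Theorem \ref{teo:fixed}}
\label{sec:5.2}

Subtracting Eq.~\eqref{k} from Eq.~\eqref{h}, and using Eqs.~\eqref{mom} and \eqref{Mb},
\[
\|h(t)-k(t)\|\le\int_0^t\!\rmd s\,\big\|(\varrho_{\varphi*h}-\varrho_b)M_b(s)\big\|\le C\int_0^t\!\rmd s\,\|\varphi*h(s)-b(s)\|\,.
\]
We add this to Eq.~\eqref{I<}. As $\|\varphi*h-b\|\le\|h-k\|+\|\varphi*k-b\|$, the result is
\[
J_N(t)\le C\int_0^t\!\rmd s\,\bigg(J_N(s)+\sqrt{\frac{\varphi_0}N}+\|\varphi*k(s)-b(s)\|\bigg)\,.
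\]
Since $J_N$ is bounded, Gr\"onwall's inequality yields Eq.~\eqref{key}.

For $(k,b)=(g,\varphi*g)$ the integral in Eq.~\eqref{key} vanishes, and Eq.~\eqref{WJ} gives Theorem \ref{teo:fixed}.\qed

\section{Vanishing interaction range and conclusion}
\label{sec:6}

In this section $\varphi$ is given by Eq.~\eqref{scale}. For $(k,b)=(f,f)$, the only quantity left to estimate in Eq.~\eqref{key} is $\|\varphi*f-f\|$. We compare $f$ with its translates, as is customary for scalar conservation laws \cite{K}.

\begin{proof}[Proof of Theorem \ref{teo:main}]
The translate $f^\xi(x,v,t)=f(x-\xi,v,t)$ solves Eq.~\eqref{mild} with initial datum $f_0^\xi$. By Lemma \ref{lem:max} and Eqs.~\eqref{mom} and \eqref{Mb}, at each $(x,t)$,
\[
\|\varrho_{f^\xi}M_{f^\xi}-\varrho_fM_f\|_v\le\varrho_{f^\xi}\|M_{f^\xi}-M_f\|_v+|\varrho_{f^\xi}-\varrho_f|\,\|M_f\|_v\le C\|f^\xi-f\|_v\,.
\]
Subtracting the two mild equations, we find
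\[
\|f^\xi(t)-f(t)\|\le\|f_0^\xi-f_0\|+C\int_0^t\!\rmd s\,\|f^\xi(s)-f(s)\|\,,
\]
so that $\|f^\xi(t)-f(t)\|\le C\|f_0^\xi-f_0\|$. Since $\varphi*f=\int\!\rmd\xi\,\varphi(\xi)f^\xi$, it follows that
\[
\|\varphi*f(t)-f(t)\|\le C\eta(\eps)\,,\qquad\eta(\eps):=\sup_{|\xi|\le\eps}\|f_0^\xi-f_0\|\,.
\]
Then Eqs.~\eqref{WJ} and \eqref{key}, with $(k,b)=(f,f)$, give
\begin{equation}
\label{final}
\mc W_2\big(f_j^N(t),f(t)^{\otimes j}\big)^2\le4jJ_N(t)\le Cj\bigg(\eta(\eps)+\sqrt{\frac{\max\bar\varphi}{N\eps^d}}\bigg)\,.
\end{equation}
The function $\omega f_0$ is integrable and translations are continuous in $L^1$. Hence $\eta(\eps)\to0$ as $\eps\to0$, which proves Eq.~\eqref{conv}. Under Eq.~\eqref{grad} we have $\eta(\eps)\le\eps\int\!\rmd x\,\rmd v\,\omega\,|\nabla_xf_0|\le C\eps$, which proves Eq.~\eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cutoff}]
For every $N$,
\[
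\mc W_2(f(t),g(t))\le\mc W_2\big(f_1^N(t),f(t)\big)+\mc W_2\big(f_1^N(t),g(t)\big)\,.
\]
We apply Eqs.~\eqref{final} and \eqref{eq:fixed} with $j=1$ and let $N\to\infty$ at fixed $\eps$. This gives $\mc W_2(f(t),g(t))^2\le C\eta(\eps)\le C\eps$.
\end{proof}

\begin{remark}
Since $c(z,\sigma)\ge2$ when $z\ne\sigma$, the couplings used for Eq.~\eqref{WJ} also show that the measure $|f_j^N(t)-k(t)^{\otimes j}|$ has mass at most $jJ_N(t)$. Theorems \ref{teo:fixed} and \ref{teo:main} therefore remain true with $\mc W_2^2$ replaced by the total variation distance.
\end{remark}

\end{document}
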